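\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\ve}{\varepsilon}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sa}{\sqrt\alpha}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The John--Nirenberg inequality on $\alpha$-trees]{A short proof of the John--Nirenberg inequality on $\alpha$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the integral John--Nirenberg inequality of Slavin and Vasyunin for BMO on $\alpha$-trees, including its sharp form for the dyadic BMO in every dimension. Each element of the tree is assigned a step function on the line with at most two jumps. The step function of a parent crosses the average of those of its children at most twice, and the inequality follows from the convexity of the exponential. The same argument bounds the mean of every convex function with a convex derivative, again sharply in the dyadic case.
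\end{abstract}

\maketitle

\section{Preliminaries and main results}

We write $\av\varphi J$ for the mean of a real-valued function $\varphi$ over a set $J$. In $\R^n$ the mean is taken with respect to the Lebesgue measure, and on a measure space $(X,\mu)$ with respect to $\mu$. Put
$$
\Delta_{p,J}(\varphi)=\av{|\varphi-\av\varphi J|^p}J,\qquad\text{so that}\quad \Delta_{2,J}(\varphi)=\av{\varphi^2}J-\av\varphi J^2.
$$
Let $\D$ be the lattice of dyadic cubes in $\R^n$. The class $\BMO^d_\ve(\R^n)$ consists of the locally square integrable functions with $\Delta_{2,Q}(\varphi)\le\ve^2$ for all $Q\in\D$, and the least such $\ve\ge0$ is the norm of $\varphi$. Set
$$
C(\ve,n)=\sup\big\{\av{e^{\varphi-\av\varphi Q}}Q:\ \varphi\in\BMO^d_\ve(\R^n),\ Q\in\D\big\},
$$
and let $\ve_0^d(n)$ be the supremum of those $\ve$ for which $C(\ve,n)$ is finite. The theorem of John and Nirenberg~\cite{jn} says that $\ve_0^d(n)>0$. Slavin and Vasyunin found both constants, in~\cite{sv} for $n=1$ and in~\cite{trees} for all $n$.

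\begin{theorem}[{\cite[Theorem~1.3]{trees}}]
\label{dyadic}
For every $n\ge1$,
$$
\ve_0^d(n)=\frac{2^{n/2}}{2^n-1}\,n\log2,\qquad
C(\ve,n)=\frac{2^n-1}{2^ne^{2^{-n/2}\ve}-e^{2^{n/2}\ve}}\quad\text{for }0\le\ve<\ve_0^d(n).
$$
\end{theorem}

The upper estimate holds in the following more general setting.

\begin{definition}[\cite{trees}]
Let $0<\mu(X)<\infty$ and $0<\alpha\le1/2$. An \emph{$\alpha$-tree} on $(X,\mu)$ is a family $\T=\bigcup_{N\ge0}\T_N$ of measurable sets with these properties.
\begin{enumerate}
\item $\T_0=\{X\}$. Each $J\in\T_N$ is partitioned, up to null sets, into sets called its children, and the children of all $J\in\T_N$ make up $\T_{N+1}$.
\item If $I$ is a child of $J$, then $\mu(I)\ge\alpha\mu(J)$.
\item For each $f\in L^1(X,\mu)$, the functions $\sum_{I\in\T_N}\av fI\chi_I$ converge to $f$ almost everywhere as $N\to\infty$.
\end{enumerate}
We denote by $\T_N(J)$ the set of descendants of $J$ lying $N$ generations below it. The class $\BMO_\ve(\T)$ consists of all $\varphi\in L^2(X,\mu)$ such that $\Delta_{2,J}(\varphi)\le\ve^2$ for every $J\in\T$.
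\end{definition}

\begin{theorem}[{\cite[Theorem~1.6]{trees}}]
\label{main}
Let $\T$ be an $\alpha$-tree and let $0\le\ve<\ve_0^\alpha:=\frac{\sa}{1-\alpha}\log\frac1\alpha$. Then for all $\varphi\in\BMO_\ve(\T)$ and $J\in\T$,
$$
\av{e^\varphi}J\le\frac{1-\alpha}{e^{\sa\,\ve}-\alpha e^{\ve/\sa}}\;e^{\av\varphi J}.
$$
\end{theorem}

The purpose of this note is to give a simpler proof of Theorems~\ref{dyadic} and~\ref{main}. The proof uses little about the exponential, and so it also yields a comparison theorem that we have not seen in the literature. Let $\tau=1/\sa-\sa$, and let $\xi$ be the geometric random variable with
\begin{equation}
\label{xi}
\mathbb P(\xi=k\tau-\sa)=(1-\alpha)\alpha^k,\qquad k=0,1,2,\dots
\end{equation}
The weights $(1-\alpha)\alpha^k$ give the index $k$ mean $\alpha/(1-\alpha)$ and variance $\alpha/(1-\alpha)^2$. Hence $\mathbb E\xi=0$ and $\mathbb E\xi^2=1$.

\begin{theorem}
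\label{general}
Let $f\in C^1(\R)$ be such that $f$ and $f'$ are convex. If $\T$ is an $\alpha$-tree, $\ve>0$, $\varphi\in\BMO_\ve(\T)$, and $J\in\T$, then
$$
\av{f(\varphi-\av\varphi J)}J\le\mathbb Ef(\ve\xi).
$$
For the dyadic subcubes of a cube in $\R^n$ and $\alpha=2^{-n}$, a single function $\varphi$ gives equality for all such $f$.
\end{theorem}

For example, $f(t)=\max\{t,0\}^p$ is allowed for every $p\ge2$. For BMO on an interval, functionals with $f'''$ of constant sign were treated in~\cite{iosvz}.

We now compare our argument with the earlier ones. The proof in~\cite{trees} starts from the Bellman functions of~\cite{sv}, which depend on a parameter $\delta$. This parameter is chosen as the root of a transcendental equation, and the root has to be localized. A geometric lemma reduces the splitting of a set into its children to binary splittings. Another lemma reduces the required property, $\alpha$-concavity, to three conditions, which are then verified by calculus. The same framework was used for the maximal operator in~\cite{osv}. We know of no other proof of the sharp result. In particular, the sharp rearrangement theorem of~\cite{svz} reduces the dyadic problem to one on an interval, but gives only $\ve_0^\alpha$ replaced by the smaller number $2\sa/(1+\alpha)$. The recent stopping-time estimates of~\cite{hz} are explicit, but do not give the constants above.

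From~\cite{trees} we keep the induction over generations and the extremal function. We use a different majorant, given by an explicit formula. Its main inequality is proved for all children at once by counting the sign changes of a step function, so none of the steps just listed is needed. Counting sign changes is a classical device, known as the cut criterion of Karlin and Novikoff~\cite{kn}; we include the proof of the case we use. Our majorant is not the exact dyadic Bellman function, and we do not recover the formula for that function, which is a further result of~\cite{trees} (Theorem~3.4 there).

Section~\ref{tools} contains the main inequality, and Section~\ref{JN} completes the proof of Theorems~\ref{dyadic} and~\ref{main}. The remaining sections are supplements. Section~\ref{other} proves Theorem~\ref{general}, and Section~\ref{osc} gives a direct proof of the other inequality of~\cite{trees}, which compares $1$- and $2$-oscillations.

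\section{Main technical tools}
\label{tools}

We begin with the cut criterion.

\begin{lemma}
\label{cut}
Let $w$ be a compactly supported step function on $\R$ with $\int w(t)\,dt=\int t\,w(t)\,dt=0$. Suppose that $w\le0$ on some interval $[c,d)$, $c\le d$, and $w\ge0$ off this interval. Then $\int gw\ge0$ for every convex function $g$ on $\R$.
\end{lemma}

\begin{proof}
If $c=d$, then $w=0$ almost everywhere. Otherwise, let $\ell$ be the affine function that agrees with $g$ at $c$ and $d$. By convexity $(g-\ell)w\ge0$ everywhere, while $\int\ell w=0$.
\end{proof}

Fix an $\alpha$-tree $\T$ and a function $\varphi\in\BMO_\ve(\T)$. For $I\in\T$ put
$$
m_I=\av\varphi I,\qquad \rho_I=\sqrt{\ve^2-\Delta_{2,I}(\varphi)}\in[0,\ve],\qquad
u_I=m_I+\sa\,\rho_I,\qquad v_I=m_I+\frac{\rho_I}{\sa}.
$$
Thus $u_I\le v_I$. For a function $H$ on $\R$ define
$$
U_I(H)=H(u_I)-\alpha H(v_I).
$$
The points $u_I$ and $v_I$ are chosen so that
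\begin{equation}
\label{moments}
u_I-\alpha v_I=(1-\alpha)\av\varphi I,\qquad
u_I^2-\alpha v_I^2=(1-\alpha)(m_I^2-\rho_I^2)=(1-\alpha)\big(\av{\varphi^2}I-\ve^2\big).
\end{equation}

\begin{lemma}
\label{key}
If $H\in C^1(\R)$ and $H'$ is convex, then for all $J\in\T$ and $N\ge1$,
$$
\sum_{I\in\T_N(J)}\frac{\mu(I)}{\mu(J)}\,U_I(H)\le U_J(H).
$$
\end{lemma}

\begin{proof}
By induction it suffices to take $N=1$. All sums below run over the children $I$ of $J$, and $p_I=\mu(I)/\mu(J)$; thus $p_I\ge\alpha$ and $\sum p_I=1$. For every element $I$ of the tree let
$$
w_I(t)=\begin{cases}1-\alpha,&t<u_I,\\ -\alpha,&u_I\le t<v_I,\\ 0,&t\ge v_I,\end{cases}
$$
and put $w=w_J-\sum p_Iw_I$. This is a compactly supported step function. If $F\in C^1(\R)$ and $t_0<u_I$, then $\int_{t_0}^\infty F'w_I=U_I(F)-(1-\alpha)F(t_0)$. Taking $t_0$ far to the left, we get
\begin{equation}
\label{parts}
\int F'w=U_J(F)-\sum p_IU_I(F).
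\end{equation}
By~\eqref{moments}, the right-hand side vanishes for $F(t)=t$ and for $F(t)=t^2$. So $w$ satisfies the two integral conditions of Lemma~\ref{cut}.

Let $d$ be the largest of $v_J$ and the points $u_I$, $I\in\T_1(J)$. Since all $w_I$ take values in $[-\alpha,1-\alpha]$, the sign of $w$ is as follows.
\begin{itemize}
\item If $t<u_J$, then $w_J(t)=1-\alpha$, so $w(t)\ge0$.
\item If $u_J\le t<v_J$, then $w_J(t)=-\alpha$, so $w(t)\le0$.
\item If $v_J\le t<d$, then $w_J(t)=0$ and $t<u_L$ for some child $L$. Hence
$$
-w(t)=\sum p_Iw_I(t)\ge p_L(1-\alpha)-(1-p_L)\alpha=p_L-\alpha\ge0.
$$
\item If $t\ge d$, then $w_J(t)=0$ and $w_I(t)\le0$ for every child $I$, so $w(t)\ge0$.
\end{itemize}
Thus $w\le0$ on $[u_J,d)$ and $w\ge0$ elsewhere. Lemma~\ref{cut} gives $\int H'w\ge0$, which by~\eqref{parts} is the required inequality.
\end{proof}

\begin{remark}
The definition of $U_I$ has a simple origin. Join $I$, in the proportion $(1-\alpha):\alpha$, to a set on which the function has mean $v_I$ and the largest allowed variance $\ve^2$. By~\eqref{moments}, the union has mean $u_I$ and again has variance $\ve^2$. If a majorant takes the value $H(m)$ at mean $m$ and variance $\ve^2$, its value on $I$ can therefore be at most $U_I(H)/(1-\alpha)$. This is the configuration tested in Condition~(3) of \cite[Lemma~2.5]{trees}. We take that upper bound as the definition of the majorant.
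\end{remark}

\section{The John--Nirenberg inequality}
\label{JN}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $H(t)=e^t$. Then
$$
U_I(H)=e^{m_I}\kappa(\rho_I),\qquad\text{where}\quad \kappa(\rho)=e^{\sa\,\rho}-\alpha e^{\rho/\sa}.
$$
For $\rho\ge0$ we have $\kappa'(\rho)=\sa\,(e^{\sa\,\rho}-e^{\rho/\sa})\le0$, so $\kappa(\ve)\le\kappa(\rho_I)\le\kappa(0)=1-\alpha$ for all $I$. Lemma~\ref{key} now gives
$$
\kappa(\ve)\sum_{I\in\T_N(J)}\frac{\mu(I)}{\mu(J)}\,e^{m_I}\le(1-\alpha)\,e^{m_J}.
$$
The assumption $\ve<\ve_0^\alpha$ says exactly that $\kappa(\ve)>0$. The sum equals $\av{e^{\varphi_N}}J$, where $\varphi_N=\sum_{I\in\T_N(J)}m_I\chi_I$. Since $\varphi_N\to\varphi$ almost everywhere on $J$, Fatou's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dyadic}]
Let $\alpha=2^{-n}$. Then $\ve_0^\alpha$ and $(1-\alpha)/\kappa(\ve)$ are the two expressions in the statement. The dyadic subcubes of any $Q\in\D$ form an $\alpha$-tree, so Theorem~\ref{main} gives $C(\ve,n)\le(1-\alpha)/\kappa(\ve)$ for $\ve<\ve_0^\alpha$.

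For the converse we use the extremal function of~\cite{trees}. Let $Q_k=[0,2^{-k})^n$, set
\begin{equation}
\label{star}
\varphi_*=k\tau-\sa\quad\text{on }Q_k\setminus Q_{k+1},\qquad k\ge0,
\end{equation}
and extend $\varphi_*$ periodically to $\R^n$. On $Q_k$ with normalized measure, $\varphi_*$ has the distribution of $\xi+k\tau$; see~\eqref{xi}. On every other dyadic subcube of $Q_0$ it is constant. On dyadic cubes of side at least $1$ it has the distribution of $\xi$. Hence $\varphi_*$ has norm $1$ and $\av{\varphi_*}{Q_0}=0$. Therefore
$$
C(\ve,n)\ge\av{e^{\ve\varphi_*}}{Q_0}=(1-\alpha)\,e^{-\sa\,\ve}\sum_{k=0}^\infty\big(\alpha e^{\tau\ve}\big)^k.
$$
The last expression equals $(1-\alpha)/\kappa(\ve)$ if $\ve<\ve_0^\alpha$, and is infinite if $\ve\ge\ve_0^\alpha$.
\end{proof}

\section{Convex functions with convex derivative}
\label{other}

Here we repeat the proof of Theorem~\ref{main} with another choice of $H$.

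\begin{proof}[Proof of Theorem~\ref{general}]
We may assume that $m_J=0$ and $\mathbb Ef(\ve\xi)<\infty$. Subtracting from $f$ its tangent at $0$ changes both sides by the same amount, so we may also assume that $f\ge0$. Put $H(s)=\mathbb Ef(s+\ve\xi)$. Separating the term $k=0$ in~\eqref{xi}, we get
\begin{equation}
\label{rec}
H(s+\sa\,\ve)=(1-\alpha)f(s)+\alpha H(s+\ve/\sa).
\end{equation}
Since $H(0)$ is finite, \eqref{rec} shows that $H$ is finite at all integer multiples of $\tau\ve$. By convexity it is finite everywhere. As $f'$ is monotone and $|f'(y)|\le f(y-1)+f(y+1)$, the series for $\mathbb Ef'(s+\ve\xi)$ converges locally uniformly in $s$. Thus $H\in C^1(\R)$, and $H'$ is non-decreasing and convex.

Because $H'$ is non-decreasing, the function $\rho\mapsto H(m+\sa\,\rho)-\alpha H(m+\rho/\sa)$ is non-increasing for $\rho\ge0$. Evaluating it at $\rho=\ve$ and $\rho=0$ and using~\eqref{rec}, we obtain
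$$
(1-\alpha)f(m_I)\le U_I(H)\le(1-\alpha)H(m_I),\qquad I\in\T.
$$
By Lemma~\ref{key}, $\av{f(\varphi_N)}J\le H(0)=\mathbb Ef(\ve\xi)$, and Fatou's lemma gives the inequality. In the dyadic case, equality holds for $\varphi=\ve\varphi_*$ and $J=Q_0$, and on any other cube for a rescaled copy of this function.
\end{proof}

\section{Comparison of $1$- and $2$-oscillations}
\label{osc}

This section does not use Lemma~\ref{key}. The estimates are essentially those of \cite[Lemma~4.1]{trees}, arranged as a single stopping-time argument, and the extremal function is explicit.

\begin{theorem}[{\cite[Theorems~1.7 and~1.8]{trees}}]
If $\T$ is an $\alpha$-tree, $\ve>0$, $\varphi\in\BMO_\ve(\T)$, and $J\in\T$, then
$$
\Delta_{2,J}(\varphi)\le\frac{1+\alpha}{\sa}\,\ve\,\Delta_{1,J}(\varphi).
$$
With $\alpha=2^{-n}$, the constant is sharp for $\BMO^d_\ve(\R^n)$.
\end{theorem}

\begin{proof}
By homogeneity let $\ve=1$. Put $\gamma=\sa+1/\sa$ and $g=|\varphi-\av\varphi J|$. Then $\Delta_{2,I}(g)\le\Delta_{2,I}(\varphi)\le1$ for all $I$, and we must show that $\av{g^2}J\le\gamma\av gJ$. On each branch of the tree starting at $J$, stop at the first set $I$ with $y:=\av gI>\sa$. Outside the stopping sets, $g\le\sa$ almost everywhere, so $g^2\le\gamma g$ there. It remains to check that $\av{g^2}I\le\gamma y$ for each stopping set.

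If $y\le1/\sa$, then $\av{g^2}I\le y^2+1\le\gamma y$, because $y^2-\gamma y+1=(y-\sa)(y-1/\sa)$. If $y>1/\sa$, then $I\ne J$, because $\av gJ\le1$. The parent $P$ of $I$ has $\av gP\le\sa$, so
$$
\av{g^2}I\le\frac1\alpha\,\av{g^2}P\le\frac{1+\alpha}\alpha=\frac\gamma\sa<\gamma y.
$$

For sharpness, let $\psi=\varphi_*+\sa\ge0$ on $Q_0$, with $\varphi_*$ from~\eqref{star}. Then $\av{\psi^2}{Q_0}=1+\alpha=\gamma\av\psi{Q_0}$. Choose two dyadic subcubes of $Q_0$ of side $1/4$ with different parents. Let $\varphi$ be a rescaled copy of $\psi$ on the first, a rescaled copy of $-\psi$ on the second, and $0$ on the rest of $\R^n$. On any dyadic cube strictly containing one of the two, the mean of $\varphi^2$ is at most $\alpha(1+\alpha)<1$. Hence $\varphi$ has norm $1$. Moreover, $\av\varphi{Q_0}=0$ and $\Delta_{2,Q_0}(\varphi)=\gamma\Delta_{1,Q_0}(\varphi)>0$.
\end{proof}

\end{document}
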